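# Exact edge Hamiltonians and the low energy spectrum of AKLT models in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small, finite-range perturbations of gapped frustration-free spin systems with open boundary conditions, in any dimension. The number of unperturbed ground states may be exponential in the size of the boundary. Under two hypotheses on the unperturbed model, we construct a quasi-local unitary operator that maps every eigenvector below the gap into the unperturbed ground-state subspace. This part of the spectrum therefore coincides, with no error term and uniformly in the volume, with the low-lying spectrum of a quasi-local edge Hamiltonian, which may itself be gapless. The unperturbed terms need not commute, and the bulk may be topologically ordered. The result applies to AKLT models on decorated hexagonal lattices and to the toric code with a free boundary. Given a published numerical inequality, it also applies to the spin-3/2 AKLT model on the hexagonal lattice.

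## 1 Introduction

This paper concerns the AKLT models [AKLT], and other gapped frustration-free models, on finite regions with open boundary conditions. We ask what becomes of their edge states under a small perturbation that acts everywhere, boundary included.

For the AKLT chain the answer is known. Moon and Nachtergaele [MN] proved that the bulk gap persists. Del Vecchio, Fröhlich, Pizzo and Ranallo [DFPR] showed that the splittings of the four lowest levels are given, to leading order, by a $4\times4$ matrix built from the interaction terms near the two ends.

In two dimensions the problem is of a different kind. Every dangling bond carries a spin $1/2$, and a perturbation of strength $t$ spreads the ground states over an energy range of order $t|\partial\Lambda|$. In a large volume this range overlaps the bulk excitations, so there is no isolated cluster of levels to follow. One expects instead that the spectrum below the bulk gap is that of a local Hamiltonian living on the boundary. Yang et al. [YL+] derived such an edge Hamiltonian to first order and tested its locality numerically. Our purpose is to prove that an exact one exists.

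Two ideas make this possible.

i) We do not block-diagonalize the Hamiltonian. We iterate on *local identities that hold exactly on the low-energy subspace*. The only operators inverted in this iteration are unperturbed Hamiltonians, so the spectrum of the edge never enters.

ii) To obtain the initial identities, we *delete* terms of the unperturbed Hamiltonian, at a fixed price per term, so as to minimize the total of energy and price. The iteration applies to the minimizer, and its output shows that nothing was deleted.

Stability of an isolated group of ground states has been proved by cluster expansions [Y], by spectral flow [BHM, MZ, NSY2], and by local Lie–Schwinger block-diagonalization [FP]. Stability of the infinite-volume bulk gap is proved in [NSY3]. For two-dimensional AKLT models, the gap is studied in [ALLNY, LSW, PW, Ka], and local indistinguishability of ground states, with its consequences for stability, in [LMY, JNY]. These results do not describe a band of edge states whose width grows with the boundary. Effective Hamiltonians for extensively degenerate systems are constructed in [DFFR, BDL], for classical or on-site unperturbed Hamiltonians. There the transformation is carried to a finite order, which leaves an extensive error.

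Two of our tools are borrowed. The smooth energy filters come from quasi-adiabatic continuation [HW, BMNS]. Quadratically convergent sequences of local conjugations, with generators of Schrieffer–Wolff type, are used in [BHM].

### 1.1 Definition of the models

#### 1.1.1 Frustration-free Hamiltonians

Fix $\kappa,\nu\ge1$. Let $\Lambda$ be a finite metric space whose closed balls satisfy $|B(x,r)|\le\kappa(1+r)^\nu$. Each site carries a finite-dimensional Hilbert space, and $\mathcal A(x,r)$ is the algebra of operators supported in $B(x,r)$.

For every site $y$ we are given a *constraint* $h_y\in\mathcal A(y,1)$ with $0\le h_y\le\kappa$, possibly zero. Any finite range can be brought to this form by rescaling the metric. For $S\subseteq\Lambda$ put
$$H_S=\sum_{y\in S}h_y,$$
and let $P_S$ be the orthogonal projection onto $\ker H_S$. The unperturbed Hamiltonian is $H_\Lambda$, and we assume $P:=P_\Lambda\neq0$.

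An *interaction* is a sum $D=\sum_{x\in\Lambda}\sum_{r\in\mathbb N}D_{x,r}$ of Hermitian operators $D_{x,r}\in\mathcal A(x,r)$. We set
$$\|D\|_p=\sum_r(1+r)^p\max_x\|D_{x,r}\|,\qquad \lambda_S(D)=\min_{\psi\in\operatorname{ran}P_S,\ \|\psi\|=1}\langle\psi,D\psi\rangle .$$
Our two hypotheses are the following.

**(G) Gap.** There is $\gamma>0$ such that $H_S\ge\gamma(1-P_S)$ for all $S\subseteq\Lambda$.

**(R) Repair.** For all $S\subseteq\Lambda$ and all interactions $D$,
$$\lambda_\Lambda(D)\le\lambda_S(D)+\kappa\,|\Lambda\setminus S|\,\|D\|_\nu .$$

Hypothesis (R) says that missing constraints can be enforced at a bounded cost each. It does not restrict the dimension of $\operatorname{ran}P$, and it does not require the repair to be local.

To localize the effective Hamiltonian at the boundary we also use local topological quantum order (LTQO) in the bulk. Here $d(x)\geq 0$ denotes the distance of $x$ from the boundary.

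**(L)** There is a state $\omega$ such that, for $O\in\mathcal A(x,r)$ with $r\le d(x)/\kappa$,
$$\|P(O-\omega(O))P\|\le\kappa e^{-d(x)/\kappa}\|O\|.$$

#### 1.1.2 AKLT models and the toric code

Let $\Gamma$ be a simple graph of bounded degree and polynomial growth. The AKLT model has a spin $\deg(u)/2$ at each vertex $u$. For each edge $e$ it has the projection $\mathcal P_e$ onto the maximal total spin of the two endpoints.

Cover the edges of $\Gamma$ by connected subgraphs $\Gamma_y$ of bounded diameter, called *patches*, labelled by distinct vertices $y\in\Gamma_y$. Let $\Lambda$ be a finite union of patches, and let $n_e$ be the number of these patches that contain $e$. For each of them put $h_y=\sum_{e\in\Gamma_y}\mathcal P_e/n_e$, and set all other $h_y$ to zero. Then $H_\Lambda=\sum_e\mathcal P_e$ is the AKLT Hamiltonian with open boundary conditions. The boundary $\partial\Lambda$ consists of the vertices at which an edge of $\Gamma$ is missing.

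Let $\Pi_y$ be the projection onto the range of $h_y$. We use the condition that each patch shares sites with at most $z$ others, and that for such pairs
$$\Pi_y\Pi_{y'}+\Pi_{y'}\Pi_y\ge-\eta\,(\Pi_y+\Pi_{y'}),\qquad z\eta<1. \tag{1.1}$$
It is known in the following cases.

- **(a)** The hexagonal lattice with $m\ge3$ additional sites on each edge. A patch is a vertex of degree three together with its three adjacent chains. Here $z=3$, and $\eta<1/3$ is proved in [ALLNY].
- **(b)** The hexagonal lattice itself. A patch is a hexagon together with three alternate neighbouring hexagons. Here $z=6$, and Pomata and Wei [PW] obtain $\eta=0.14451\ldots<1/6$ by a floating-point Lanczos computation. Our statements about this model take that inequality as an input.
- **(c)** Sufficiently decorated versions of any graph of bounded degree, such as $\mathbb Z^\nu$ [LY].

Our other example is the toric code [Ki] on the edges of a rectangle in $\mathbb Z^2$. Its constraints are $h_y=(1-g_y)/2$, where $g_y$ runs over the star and plaquette operators entirely contained in the rectangle. We regard vertices and faces as sites with one-dimensional Hilbert spaces.

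**Proposition 1.1.** *Every AKLT model obeying (1.1) satisfies (G) and (R). The AKLT chain, the models (a) and (b), and the toric code satisfy (G), (R) and (L). The constants do not depend on $\Lambda$.*

The proof is in Section 4.

#### 1.1.3 Lieb–Robinson bounds and a filter

Let $G=\sum_yG_y$, with Hermitian $G_y\in\mathcal A(y,1)$ of norm at most $2\kappa$, and write $\tau^G_s(O)=e^{isG}Oe^{-isG}$. Let $O\in\mathcal A(x,r)$, and let $G'$ be obtained from $G$ by discarding any terms with $\operatorname{dist}(x,y)>r+R$. The Lieb–Robinson bound [LR, NSY1] gives, for some $v=v(\kappa,\nu)$,
$$\|\tau^G_s(O)-\tau_s^{G'}(O)\|\le C(1+r)^\nu\|O\|\min\{1,e^{v|s|-R}\}. \tag{1.2}$$
Consequently the same bound, multiplied by $\|O'\|$, holds for $\|[\tau^G_s(O),O']\|$ if $O'$ is supported outside $B(x,r+R+1)$.

Fix $\delta\in(0,\gamma)$. Choose a smooth real function $g$ with
$$g(E)=0\quad(E\le\delta/4),\qquad g(E)=1/E\quad(E\ge\delta/2),$$
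and with $\|g^{(n)}\|_{L^1}\le C^n(n!)^2$ for $n\ge1$. A cutoff of Gevrey class 2 provides such a function. Write $g(E)=\int\hat g(s)e^{isE}ds$. Then $\hat g\in L^2$, and integration by parts gives $|\hat g(s)|\le Ce^{-c\sqrt{|s|}}$ for $|s|\ge1$. Hence
$$\int|\hat g(s)|\,(1+|s|)\min\{1,e^{v|s|-R}\}\,ds\le Ce^{-c\sqrt R}\qquad(R\ge0). \tag{1.3}$$

By (G), $g(H_S)H_S=1-P_S$ and $\|g(H_S)\|\le1/\gamma$. Moreover, for every operator $O$,
$$g(H_S)\,O\,P_S=\int\hat g(s)\,\tau_s^{H_S}(O)\,ds\;P_S. \tag{1.4}$$
We shall also use $Z_S(O)=\int\hat g(s)\,\tau^{H_S}_s([H_S,O])\,ds$. By (1.4), and because $g(-H_S)=0$,
$$Z_S(O)P_S=(1-P_S)OP_S,\qquad P_SZ_S(O)=0. \tag{1.5}$$
For $O\in\mathcal A(x,r)$ we have $\|Z_S(O)\|\le C(1+r)^\nu\|O\|$. By (1.2) and (1.3),
$$\operatorname{dist}\big(Z_S(O),\mathcal A(x,r+R)\big)\le C(1+r)^{2\nu}e^{-c\sqrt R}\|O\|. \tag{1.6}$$

#### 1.1.4 Perturbations

The perturbed Hamiltonian is
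$$K=H_\Lambda+V,\qquad V=\sum_{y\in\Lambda}V_y,\qquad V_y=V_y^*\in\mathcal A(y,1),\quad\|V_y\|\le t .$$
No symmetry is assumed. Let $E$ be the ground-state energy of $K$, and let $\mathcal K$ be its spectral subspace for the interval $[E,E+\gamma-\delta]$.

### 1.2 Main result

**Theorem 1.2.** *Assume (G) and (R). There is $\bar t>0$, depending only on $\kappa,\nu,\gamma,\delta$, such that for $0<t<\bar t$ there is a unitary operator $U$ with the following properties.*

*(i) $U\mathcal K\subseteq\operatorname{ran}P$.*

*(ii) The operator $K_{\rm eff}=PUKU^*P$ on $\operatorname{ran}P$ has exactly the same eigenvalues as $K$ in $(-\infty,E+\gamma-\delta]$, with the same multiplicities. It has the form*
$$K_{\rm eff}=P(V+W)P,\qquad \|W\|_p\le C_p\,t^2|\log t|^{C_p}\quad\text{for all }p .$$

*(iii) If $O\in\mathcal A(x,r)$, then $UOU^*=O+\sum_{n\ge1}O_n$, where $O_n\in\mathcal A(x,r+n)$ and, for all $p$,*
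$$\|O_n\|\le C_p\,t|\log t|^{C_p}(1+r)^\nu(1+n)^{-p}\|O\| .$$

*(iv) Let $\Theta$ be a product of single-site unitaries, composed with the permutation of tensor factors given by an isometry $\pi$ of $\Lambda$. If $\Theta h_y\Theta^*=h_{\pi(y)}$ for all $y$ and $\Theta V\Theta^*=V$, then $\Theta$ commutes with $U$.*

**Corollary 1.3 (the edge Hamiltonian).** *Assume (L) as well. Then $K_{\rm eff}=e_0+\sum_x\Phi_x$, where $e_0$ is a constant, and the following hold for all $p$.*

*(i) The terms are concentrated at the boundary and are explicit to first order:*
$$\|P(V_x-\omega(V_x))P\|\le Ct\,e^{-d(x)/\kappa},$$
$$\|\Phi_x-P(V_x-\omega(V_x))P\|\le C_p\,t^2|\log t|^{C_p}(1+d(x))^{-p}.$$

*(ii) Each $\Phi_x$ is the restriction to $\operatorname{ran}P$ of an operator $\bar\Phi_x$ that commutes with $P$ and satisfies*
$$\operatorname{dist}(\bar\Phi_x,\mathcal A(x,R))\le C_p\,t\,(1+R)^{-p}.$$

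*(iii) All states below the gap agree in the bulk. For unit vectors $\psi\in\mathcal K$ and $O\in\mathcal A(x,r)$,*
$$|\langle\psi,O\psi\rangle-\omega(UOU^*)|\le C_{p,r}\|O\|(1+d(x))^{-p}.$$

**Remark 1.4.** Statement (i) of the theorem implies
$$K\ge E+(\gamma-\delta)\,U^*(1-P)U .$$
This is the sense in which the bulk gap survives when the edge is gapless.

For the AKLT chain, $\operatorname{ran}P$ is four-dimensional and $\|K_{\rm eff}-e_0\|\le Ct$. We recover the spectral picture of [DFPR], with the error $o(t)$ replaced by $O(t^2|\log t|^C)$.

**Remark 1.5.** Hypothesis (R) cannot be omitted. The Ising constraints $h_y=(1-\sigma^3_y\sigma^3_{y+1})/2$ satisfy (G). Apply a field $t\sigma^3$ on the left half of a long chain and $-t\sigma^3$ on the right half. The ground state $\psi$ then has a domain wall, so $\|h_y\psi\|=1$ for some $y$. Statements (i) and (iii) would give $\|h_y\psi\|\le\|Uh_yU^*-h_y\|\ll1$.

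**Remark 1.6.** The locality of $K_{\rm eff}$ is expressed through operators on the physical lattice that preserve $\operatorname{ran}P$. We do not construct a local identification of $\operatorname{ran}P$ with a tensor product of edge spins. Nothing is claimed about the spectrum above $E+\gamma-\delta$.

**Notation.** The positive constants $C$ and $c$ depend only on $\kappa,\nu,\gamma,\delta$ and may change from line to line. Further dependences are shown as subscripts. Distances between operators are taken in the operator norm.

## 2 The Algorithm

### 2.1 Scales

Set $\ell=|\log t|^3$ and, for $k\ge0$,
$$L_k=1000^k\,\ell,\qquad \varepsilon_0=\ell^{\nu+1}t,\qquad\varepsilon_k=\varepsilon_0^{(3/2)^k}.$$
For any fixed $C,c>0$ and sufficiently small $t$, we have for all $k$
$$CL_k^C\le\varepsilon_k^{-1/4},\qquad e^{-c\sqrt{L_k}}\le\varepsilon_k^4 . \tag{2.1}$$
We use (2.1) with finitely many choices of constants, none depending on $k$ or $\Lambda$.

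To keep track of tails we introduce, for $n\ge k$, the radii
$$\rho_{n,k}=(1+2^{k-n})L_n .$$
They satisfy
$$\rho_{k,k}=2L_k,\qquad\rho_{n,k+1}-\rho_{n,k}=500^{\,n-k}L_k\quad(n>k). \tag{2.2}$$

### 2.2 Local identities on a subspace

A block-diagonalization would have to remove all terms that create a bulk excitation. At high orders these terms can be resonant, because the required energy can be drawn from a long stretch of excited edge. A low-energy state has no such energy to give. We therefore work with identities that are required to hold only on a subspace.

Throughout this section, $S\subseteq\Lambda$ is fixed.

**Definition 2.1.** A family of operators $(c_y)_{y\in S}$ is *$k$-admissible* for a subspace $\mathcal L$ if, for all $y\in S$,
$$h_y\psi=c_y\psi\quad\text{for all }\psi\in\mathcal L, \tag{2.3}$$
$$\|c_y\|\le\varepsilon_k,\qquad\operatorname{dist}\big(c_y,\mathcal A(y,\rho_{n,k})\big)\le\varepsilon_n^3/\varepsilon_k\quad\text{for all }n\ge k. \tag{2.4}$$

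Nothing is assumed about the dimension of $\mathcal L$. Each step of the algorithm rotates $\mathcal L$ slightly and replaces the $c_y$ by much smaller operators.

### 2.3 The iteration step

**Definition 2.2.** Let $(c_y)$ be $k$-admissible for $\mathcal L$, and write $L=L_k$. For $x\in S$, let $\bar c_x$ be the image of $c_x$ under the normalized partial trace over the complement of $B(x,2L)$. With $S_x=S\cap B(x,4L)$, set
$$a_x=g(H_{S_x})\,\bar c_x\,P_{S_x},\qquad A_k=\sum_{x\in S}(a_x^*-a_x).$$
For $y\in S$, let $T=S\cap B(y,10L)$ and define
$$w_y=g(H_T)\sum_{x\in T}c_x,\qquad M_y=h_yw_y+[h_y,A_k],$$
$$j_y=h_y+[h_y,A_k]-M_y(P_T+w_y).$$
The new family is
$$c_y'=h_y-e^{A_k}j_ye^{-A_k}.$$

The normalized partial trace is a projection of norm one onto $\mathcal A(x,2L)$. Thus (2.4), with $n=k$, gives
$$\|\bar c_x\|\le\varepsilon_k,\qquad\|c_x-\bar c_x\|\le2\varepsilon_k^2. \tag{2.5}$$
In particular $a_x\in\mathcal A(x,5L)$ and $\|a_x\|\le\varepsilon_k/\gamma$.

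**Lemma 2.3.** *The family $(c_y')$ satisfies (2.3) on $e^{A_k}\mathcal L$.*

*Proof.* For $\psi\in\mathcal L$, (2.3) gives $w_y\psi=g(H_T)H_T\psi=(1-P_T)\psi$. Hence $(P_T+w_y)\psi=\psi$. Since $h_yP_T=0$, we also have $h_yw_y\psi=h_y\psi$. Therefore
$$j_y\psi=h_y\psi+[h_y,A_k]\psi-M_y\psi=0,$$
and $(h_y-c'_y)e^{A_k}\psi=e^{A_k}j_y\psi=0$. ∎

## 3 Operator norms and control of the flow

We first show that the algorithm converges. We then construct an initial family and prove the main results. Throughout, (G) is assumed and $t$ is sufficiently small. Hypothesis (R) enters only in Section 3.4.

### 3.1 Estimates for one conjugation

**Lemma 3.1.** *Let $A=\sum_xA_x$, with anti-Hermitian terms $A_x\in\mathcal A(x,5L_k)$ of norm at most $\mu\le2\varepsilon_k/\gamma$. Let $O\in\mathcal A(y,r)$. Then*
$$\|e^AOe^{-A}-O\|\le\|[A,O]\|\le C(r+L_k)^\nu\mu\|O\|, \tag{3.1}$$
$$\|e^AOe^{-A}-O-[A,O]\|\le C(r+L_k)^{2\nu}\mu^2\|O\|. \tag{3.2}$$
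*For $n>k$, let $\sigma=\frac12\,500^{\,n-k}L_k$, and let $A'$ be the sum of the $A_x$ with $B(x,5L_k)\subseteq B(y,r+\sigma)$. Then*
$$\|e^AOe^{-A}-e^{A'}Oe^{-A'}\|\le(1+r)^\nu\varepsilon_n^4\|O\|. \tag{3.3}$$

*Proof.* The first two bounds follow from Taylor's formula, by counting the terms of $A$ that overlap the support of $O$ or of $[A,O]$.

For (3.3), the Duhamel formula and the Lieb–Robinson series [NSY1] bound the left side by
$$\|O\|\sum_{j\ge1}\frac{2^j}{j!}\sum_{x_1,\dots,x_j}\|A_{x_1}\|\cdots\|A_{x_j}\| .$$
The inner sum runs over chains of successively overlapping balls $B(x_i,5L_k)$ that start at $B(y,r)$ and end with a term omitted from $A'$.

Such a chain has $j>m:=\sigma/(10L_k)=25\cdot500^{\,n-k-1}$. There are at most $(1+r)^\nu(CL_k^\nu)^j$ chains of length $j$. By (2.1), the sum is at most $(1+r)^\nu\varepsilon_k^{m/2}\|O\|$. Finally, $m/2\ge4(3/2)^{n-k}$. ∎

### 3.2 The induction

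**Proposition 3.2.** *The family $(c'_y)$ is $(k+1)$-admissible for $e^{A_k}\mathcal L$, and $\|c_y'\|\le CL_k^{2\nu}\varepsilon_k^2$.*

*Proof.* We use the notation of Definition 2.2. Identity (2.3) is Lemma 2.3.

*The norm.* We have $\|w_y\|,\|M_y\|\le CL^\nu\varepsilon_k$, and
$$\|c_y'\|\le\big\|e^{-A_k}h_ye^{A_k}-h_y-[h_y,A_k]\big\|+\|M_yw_y\|+\|M_yP_T\| .$$
The first two terms are at most $CL^{2\nu}\varepsilon_k^2$, using (3.2) for the first. It remains to show that the first-order contributions to $M_yP_T$ cancel.

Call $x\in S$ *near* if $\operatorname{dist}(x,y)\le6L$. If $x$ is not near, then $a_x$ and $a_x^*$ commute with $h_y$. If $x$ is near, then $S_x\subseteq T$, so that $g(H_{S_x})P_T=0$ and $a_x^*P_T=0$. Together with $h_yP_T=0$, this yields
$$M_yP_T=\sum_{x\in T}h_y\,g(H_T)\,c_xP_T-\sum_{x\text{ near}}h_ya_xP_T .$$
By (2.5), replacing each $c_x$ by $\bar c_x$ costs at most $CL^\nu\varepsilon_k^2$.

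If $x$ is near, then $P_{S_x}P_T=P_T$, and (1.4) gives
$$\big(g(H_T)\bar c_x-a_x\big)P_T=\int\hat g(s)\Big(\tau_s^{H_T}(\bar c_x)-\tau_s^{H_{S_x}}(\bar c_x)\Big)ds\;P_T .$$
The two Hamiltonians differ only by terms centred outside $B(x,4L)$, whereas $\bar c_x\in\mathcal A(x,2L)$.

If $x\in T$ is not near, then
$$h_y\,g(H_T)\,\bar c_xP_T=\int\hat g(s)\,\big[h_y,\tau_s^{H_T}(\bar c_x)\big]\,ds\;P_T ,$$
and $h_y$ is supported outside $B(x,6L-1)$.

In both cases, (1.2) and (1.3) bound the expression by $CL^\nu\varepsilon_ke^{-c\sqrt L}$. Summing over $x$ and using (2.1), we obtain
$$\|c'_y\|\le CL^{2\nu}\varepsilon_k^2\le\varepsilon_{k+1}.$$

*The tails.* Let $n>k$. In the definition of $w_y$, replace each $c_x$ by its approximant in $\mathcal A(x,\rho_{n,k})$ from (2.4). This turns $j_y$ into an operator
$$\tilde j_y\in\mathcal A(y,\rho_{n,k}+11L),\qquad\|\tilde j_y\|\le C,\qquad\|j_y-\tilde j_y\|\le CL^\nu\varepsilon_n^3/\varepsilon_k .$$
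Apply (3.3) to $\tilde j_y$. Since $11L+\sigma\le500^{\,n-k}L$, it follows from (2.2) that the truncated conjugate lies in $\mathcal A(y,\rho_{n,k+1})$. Thus
$$\operatorname{dist}\big(c'_y,\mathcal A(y,\rho_{n,k+1})\big)\le CL^\nu\frac{\varepsilon_n^3}{\varepsilon_k}+CL_n^\nu\varepsilon_n^4\le\frac{\varepsilon_n^3}{\varepsilon_{k+1}},$$
by (2.1) and $\varepsilon_{k+1}=\varepsilon_k^{3/2}$. ∎

**Proposition 3.3.** *Suppose that $\mathcal L$ has a $0$-admissible family. Then $U_k=e^{A_{k-1}}\cdots e^{A_0}$ converges to a unitary operator $U$ with $U\mathcal L\subseteq\operatorname{ran}P_S$, and $U$ has property (iii) of Theorem 1.2. For $O\in\mathcal A(x,1)$, the operator*
$$UOU^*-O-[A_0,O]$$
*has a decomposition of the same kind, with $t^2$ in place of $t$. If $O$ is Hermitian, so are the terms of both decompositions.*

*Proof.* The sequence converges because $\sum_k\|A_k\|\le C|\Lambda|\sum_k\varepsilon_k<\infty$. For $\psi\in\mathcal L$ and $y\in S$, Proposition 3.2 gives $\|h_yU_k\psi\|\le\varepsilon_k\|\psi\|$. Hence $h_yU\psi=0$.

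Let $O\in\mathcal A(x,r)$ have norm one. Define $O^{(n)}$ by conjugating $O$ successively with $e^{A_0},\dots,e^{A_{n-1}}$, truncating each generator as in (3.3) with this value of $n$. In particular $O^{(0)}=O$. The radius of the support increases by at most
$$\sum_{k<n}\tfrac12\,500^{\,n-k}L_k\le L_n .$$
Thus $O^{(n)}\in\mathcal A(x,r+L_n)$ has norm one, and
$$\|U_nOU_n^*-O^{(n)}\|\le n\,(1+r+L_n)^\nu\varepsilon_n^4 . \tag{3.4}$$

Let $\mu_n\le2\varepsilon_n/\gamma$ be the largest norm of a term of $A_n$. By (3.1) and (3.4),
$$\|O^{(n+1)}-O^{(n)}\|\le C(r+L_n)^\nu(\mu_n+\varepsilon_n^3). \tag{3.5}$$
These differences belong to $\mathcal A(x,r+L_{n+1})$ and sum to $UOU^*-O$. Property (iii) follows, since $L_{n+1}^q\varepsilon_n\le C_q\ell^q\varepsilon_0$ for all $n$ and $q$.

Now let $r=1$. By (3.2) and (3.4),
$$\|O^{(1)}-O-[A_0,O]\|\le C\ell^{2\nu}\varepsilon_0^2,$$
and this operator lies in $\mathcal A(x,1+L_1)$. In (3.5) we have $\mu_1\le C\ell^{2\nu}\varepsilon_0^2$ by Proposition 3.2. For $n\ge2$ we have $L_{n+1}^q\varepsilon_n\le C_q\ell^q\varepsilon_0^2$. This gives the second decomposition. All operations used preserve Hermiticity. ∎

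### 3.3 The initial family

For $S\subseteq\Lambda$, put
$$K_S=H_S+V,\qquad E_S=\inf\operatorname{spec}K_S .$$
The perturbation $V$ is kept in full, so that $K_\Lambda=K$.

**Proposition 3.4.** *Suppose that*
$$E_{S\setminus T}\ge E_S-\sqrt t\,|T|\qquad\text{for all }T\subseteq S. \tag{3.6}$$
*Then the spectral subspace of $K_S$ for $[E_S,E_S+\gamma-\delta]$ has a $0$-admissible family.*

*Proof.* Fix $y\in S$, let $T=S\cap B(y,\ell)$, and define
$$K^\sharp=K_S+\gamma P_T .$$
By (G), $H_T+\gamma P_T\ge\gamma$. Since $\sqrt t\,|T|\le\delta/2$ for small $t$, (3.6) implies
$$K^\sharp=K_{S\setminus T}+H_T+\gamma P_T\ge E_S+\gamma-\delta/2 .$$

Suppose $K_S\psi=e\psi$ with $e\le E_S+\gamma-\delta$. Then $K^\sharp-e\ge\delta/2$ and $(K^\sharp-e)\psi=\gamma P_T\psi$. Therefore
$$\psi=\gamma\,g(K^\sharp-e)P_T\psi=\gamma\int\hat g(s)\,e^{isK^\sharp}P_Te^{-isK_S}\psi\,ds .$$
The operator on the right does not depend on $e$. Hence (2.3) holds on the whole spectral subspace with
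$$c_y=\gamma\int\hat g(s)\,h_y\,e^{isK^\sharp}P_T\,e^{-isK_S}\,ds . \tag{3.7}$$

*The norm.* The operator $h_y(s):=\tau_s^{H_T}(h_y)$ lies in $\mathcal A(y,\ell+1)$ and satisfies $h_y(s)P_T=P_Th_y(s)=0$. By the Duhamel formula,
$$\|h_ye^{isK^\sharp}P_T\|\le\big\|\tau_{-s}^{K^\sharp}(h_y)-h_y(-s)\big\|\le|s|\sup_{|s'|\le|s|}\big\|[H_{S\setminus T}+V,\,h_y(s')]\big\| .$$
At most $C\ell^\nu$ terms contribute to the commutator. Those from $V$ have norm at most $t$. Those from $H_{S\setminus T}$ are supported outside $B(y,\ell-1)$. By (1.2), the right side is at most
$$C\ell^\nu|s|\big(t+\min\{1,e^{v|s|-\ell}\}\big).$$
Then (1.3) gives $\|c_y\|\le C\ell^\nu(t+e^{-c\sqrt\ell})\le\varepsilon_0$.

*The tails.* Write $e^{isK^\sharp}P_Te^{-isK_S}=u_s\,\tau^{K_S}_s(P_T)$. The unitary $u_s=e^{isK^\sharp}e^{-isK_S}$ solves
$$\dot u_s=i\gamma\,u_s\,\tau^{K_S}_s(P_T),\qquad u_0=1 .$$
In both formulas, discard the terms of $K_S$ centred outside $B(y,\ell+1+R)$. The resulting approximation of $u_s\tau_s^{K_S}(P_T)$ lies in $\mathcal A(y,\ell+2+R)$. By (1.2), its error is at most $C\ell^\nu(1+|s|)\min\{1,e^{v|s|-R}\}$.

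Choose $R=\rho_{n,0}-\ell-2\ge L_n/2$. Then (1.3) and (2.1) give
$$\operatorname{dist}\big(c_y,\mathcal A(y,\rho_{n,0})\big)\le C\ell^\nu e^{-c\sqrt{L_n}}\le\varepsilon_n^3 .$$
This proves (2.4) for $k=0$. ∎

### 3.4 Main theorem

*Proof of Theorem 1.2.* Choose $S\subseteq\Lambda$ that minimizes
$$E_S+\sqrt t\,|\Lambda\setminus S| .$$
Comparison with $S\setminus T$ gives (3.6). Comparison with $\Lambda$ gives
$$E_\Lambda\ge E_S+\sqrt t\,|\Lambda\setminus S|. \tag{3.8}$$
By Propositions 3.4 and 3.3, there is a unitary $U$ with property (iii) that maps the spectral subspace of $K_S$ for $[E_S,E_S+\gamma-\delta]$ into $\operatorname{ran}P_S$.

*We claim that $S=\Lambda$.* Write
$$UK_SU^*=H_S+D,\qquad D=\sum_{y\in S}(Uh_yU^*-h_y)+UVU^* .$$
By (iii), $D$ is an interaction, and both $\|D\|_\nu$ and $\max_y\|Uh_yU^*-h_y\|$ are at most $Ct|\log t|^C$.

If $\psi$ is a normalized ground state of $K_S$, then $U\psi\in\operatorname{ran}P_S$. Hence
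$$\lambda_S(D)\le\langle U\psi,DU\psi\rangle=E_S .$$
On the other hand,
$$UKU^*=H_\Lambda+D+\sum_{y\notin S}(Uh_yU^*-h_y).$$
Use a minimizer of $\lambda_\Lambda(D)$ as a trial vector, and then apply (R):
$$E_\Lambda\le\lambda_\Lambda(D)+Ct|\log t|^C|\Lambda\setminus S|\le E_S+Ct|\log t|^C|\Lambda\setminus S| .$$
For small $t$ we have $Ct|\log t|^C<\sqrt t$, so this contradicts (3.8) unless $S=\Lambda$. Statements (i) and (iii) are proved.

The subspace $U\mathcal K$ is contained in $\operatorname{ran}P$ and is invariant under $UKU^*$. It is therefore invariant under $K_{\rm eff}$, and the two operators agree on it. On its orthogonal complement in $\operatorname{ran}P$, the quadratic form of $K_{\rm eff}$ equals that of $UKU^*$, which is strictly larger than $E+\gamma-\delta$ on unit vectors. This proves the spectral assertion in (ii).

Next, set
$$W=\sum_y\big(Uh_yU^*-h_y-[A_0,h_y]\big)+\sum_y\big(UV_yU^*-V_y\big).$$
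Since $h_yP=Ph_y=0$, we have $PUKU^*P=P(V+W)P$. The bound on $\|W\|_p$ follows from Proposition 3.3 and $\|V_y\|\le t$.

Finally, for $S=\Lambda$, formula (3.7) and Definition 2.2 involve no choices and are covariant under $\Theta$. Thus $\Theta c_y\Theta^*=c_{\pi(y)}$ at every step, and $\Theta$ commutes with every $A_k$. This proves (iv). ∎

*Proof of Corollary 1.3.* Put $W_x=\sum_rW_{x,r}$ and
$$e_0=\omega(V+W),\qquad\Phi_x=P\big(V_x+W_x-\omega(V_x+W_x)\big)P .$$
Apply (L) to the terms of radius $r\le d(x)/\kappa$. Bound the remaining terms by their norms, using the estimate on $\|W\|_p$. This proves (i).

The same splitting, applied to the decomposition of $UOU^*$, proves (iii), because $\langle\psi,O\psi\rangle=\langle U\psi,PUOU^*P\,U\psi\rangle$.

For (ii), let $O$ be Hermitian and set $\bar O=O-Z_\Lambda(O)-Z_\Lambda(O)^*$. By (1.5),
$$\bar OP=P\bar O=POP .$$
Define $\bar\Phi_x=\bar V_x+\sum_r\bar W_{x,r}-\omega(V_x+W_x)$. The required approximation follows from (1.6) for the terms with $r\le R/2$, and from the norm bounds for the others. ∎

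## 4 Verification of the hypotheses

This section proves Proposition 1.1. We take $\delta=\gamma/2$ in the definition of $g$. In each example, $\kappa$ is enlarged at the end to absorb the constants.

### 4.1 A local criterion for (R)

**Lemma 4.1.** *Assume (G). Suppose there are $r_0,c_0>0$ such that, for every $S$ and every $y\notin S$, there are operators $F_\alpha\in\mathcal A(y,r_0)$ with*
$$F_\alpha\operatorname{ran}P_S\subseteq\operatorname{ran}P_{S\cup\{y\}},\qquad\sum_\alpha\|F_\alpha\|^2\le1,$$
$$\sum_\alpha\|F_\alpha\psi\|^2\ge c_0\|\psi\|^2\quad\text{for }\psi\in\operatorname{ran}P_S .$$
*Then (R) holds, with a constant depending also on $r_0$ and $c_0$.*

*Proof.* Let $\psi$ be a minimizer for $\lambda=\lambda_S(D)$. Then $(D-\lambda)\psi=(1-P_S)D\psi$. Put $N=\sum_\alpha F_\alpha^*F_\alpha$ and $Z=Z_S(N)$. By (1.5), $(1-P_S)N\psi=Z\psi$ and $Z^*\psi=0$.

Since $\lambda_{S\cup\{y\}}(D)\ge\lambda$, we obtain
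$$\begin{aligned}c_0\big(\lambda_{S\cup\{y\}}(D)-\lambda\big)&\le\sum_\alpha\langle F_\alpha\psi,(D-\lambda)F_\alpha\psi\rangle\\&=\sum_\alpha\langle F_\alpha\psi,[D,F_\alpha]\psi\rangle+\langle N\psi,(1-P_S)D\psi\rangle\\&=\sum_\alpha\langle F_\alpha\psi,[D,F_\alpha]\psi\rangle+\langle\psi,[Z^*,D]\psi\rangle .\end{aligned}$$
For $O\in\mathcal A(y,R)$, counting overlapping terms gives $\|[D,O]\|\le C(1+R)^\nu\|D\|_\nu\|O\|$. Together with (1.6), this bounds the last line by $C_{r_0}\|D\|_\nu$. Adding the sites of $\Lambda\setminus S$ one at a time proves (R). ∎

### 4.2 AKLT models

*Hypothesis (G).* We use the squaring argument of [FNW, ALLNY, PW], which applies to every subfamily of patches. Projections of disjoint patches commute, so their product is nonnegative. With $Q=\sum_{y\in S}\Pi_y$, condition (1.1) therefore gives
$$Q^2\ge(1-z\eta)Q .$$
There are finitely many types of patch, so $h_y\ge c_1\Pi_y$ for a uniform $c_1>0$. Since $\ker Q=\ker H_S$, (G) holds with $\gamma=c_1(1-z\eta)$.

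For the chain, take single edges as patches. Then $H_S$ is a sum of decoupled open AKLT chains, and (G) follows from the uniform gap proved in [AKLT].

*Hypothesis (R).* We use the polynomial representation of [KLT]. The spin at $u$ is realized on homogeneous polynomials of degree $\deg(u)$ in $\zeta_u=(\zeta_u^1,\zeta_u^2)$. For $e=uv$, the kernel of $\mathcal P_e$ consists of the multiples of
$$b_e=\zeta_u^1\zeta_v^2-\zeta_u^2\zeta_v^1 .$$
By unique factorization, the common kernel $\mathcal G_J$ of the projections for a set $J$ of edges consists of the multiples of $b_J=\prod_{e\in J}b_e$.

Let $e=uv\notin J$, and let $I\subseteq J$ be the set of edges of $J$ that touch $u$ or $v$. On the spins at the endpoints of the edges in $I\cup\{e\}$, define
$$F_{ij}(b_If)=b_I\,b_e\,\frac{\partial^2f}{\partial\zeta_u^i\,\partial\zeta_v^j},\qquad i,j\in\{1,2\}.$$
Set $F_{ij}=0$ on the orthogonal complement of the multiples of $b_I$. These maps preserve all degrees.

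The polynomial $b_{J\setminus I}$ does not involve $\zeta_u$ or $\zeta_v$. Hence $F_{ij}\mathcal G_J\subseteq\mathcal G_{J\cup\{e\}}$.

Because $e\notin J$, the polynomial $f$ has positive degree in each of $\zeta_u$ and $\zeta_v$. By Euler's identity, its four mixed derivatives vanish only if $f=0$. Only finitely many local configurations occur. Therefore the $F_{ij}$ are uniformly bounded, and $\sum_{i,j}F_{ij}^*F_{ij}$ has a uniform positive lower bound on the multiples of $b_I$, hence on $\mathcal G_J$.

Now $\operatorname{ran}P_S=\mathcal G_J$, where $J$ is the set of edges of the patches in $S$. To add a patch, compose the maps above over its edges that are not yet in $J$, and rescale. Their number is bounded, so Lemma 4.1 applies.

*Hypothesis (L).* For the chain this is the ground-state indistinguishability of [AKLT], in the form recalled in [DFPR, Section 1.1.1].

For the hexagonal lattice with any decoration we use [JNY, Corollary 1.2]. Let $G_N$ be the ground-state projection of the hexagonal region $\Lambda_N$ of radius $N$ defined there, and let $\omega$ be the infinite-volume frustration-free state. That result gives
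$$\|G_N(O-\omega(O))G_N\|\le CR\,e^{-c(N-R)}\|O\|$$
for $O$ supported in $\Lambda_{R-1}$, provided $R$ and $(N-R)/\log R$ exceed fixed constants.

Our volume contains a translate of $\Lambda_N$ centred next to $x$, with $N$ proportional to $d(x)$, and $P\le G_N$. Taking $R=\lfloor N/2\rfloor$ proves (L) for large $d(x)$. For bounded $d(x)$ it holds trivially after enlarging $\kappa$.

### 4.3 The toric code

We use the maximum metric, so that balls are boxes. The constraints are commuting projections, so (G) holds with $\gamma=1$.

We need the standard exact form of local indistinguishability [BHM]. Suppose a box is at distance at least $3$ from the sides of the rectangle, and all constraints within distance $3$ of it are satisfied. Then every operator supported in the box has an expectation independent of the state. This gives (L).

To prove (R), attach to each star or plaquette $y\notin S$ the straight Pauli string from $y$ to a nearest side. It anticommutes with $g_y$ and commutes with all other stabilizers. Starting from a minimizer $\psi$ for $\lambda_S(D)$, measure each such $g_y$, and apply its string whenever the outcome is $-1$. The resulting density matrix $\varrho$ is supported in $\operatorname{ran}P$.

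Let $Y$ consist of $\Lambda\setminus S$ and the boundary endpoints of the strings, so that $|Y|\le2|\Lambda\setminus S|$. Consider a term $D_{x,r}$ with $\operatorname{dist}(x,Y)>10(1+r)$. There are two cases.

- If $B(x,r)$ meets no string, then $D_{x,r}$ commutes with all the operations performed.
- Otherwise $B(x,r)$ contains a point of a string. The distance of this point from the boundary equals its distance from the end of that string, and so exceeds $9(1+r)$. The box is then far from the sides, and the nearby constraints hold both in $\psi$ and in $\varrho$.

In either case $\operatorname{Tr}\varrho D_{x,r}=\langle\psi,D_{x,r}\psi\rangle$. For each $r$, at most $C(1+r)^2|Y|$ terms remain. Hence
$$\lambda_\Lambda(D)\le\operatorname{Tr}\varrho D\le\lambda_S(D)+C|\Lambda\setminus S|\,\|D\|_2 .$$
This completes the proof of Proposition 1.1. ∎
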